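\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fbar}{\overline{\F}_p}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\defeq}{\triangleq}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{Translation-Invariant Codes:\\
Cofactor Codewords and a Polynomial Gap to the
Bravyi--Poulin--Terhal Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Bravyi--Poulin--Terhal (BPT) bounds limit the dimension $k$ and the minimum
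distance $d$ of a length-$n$ code whose checks are local in $D$ dimensions. The
bounds are tight, and it has been asked whether a translation-invariant code
can attain them. We show that, with periodic boundary conditions, the answer is
no. Every translation-invariant stabilizer code in $D\geq3$ dimensions
satisfies $kd^{2/(D-1)}=O(n^{1-\varepsilon})$ for some $\varepsilon>0$, at all
side lengths at which $d$ exceeds a constant. Every translation-invariant
classical linear code in $D\geq2$ dimensions likewise satisfies
$kd^{1/D}=O(n^{1-\varepsilon})$. This disproves a conjecture of Lin, Wang, and
Hsieh on two-dimensional classical codes, and the periodic case of their
conjecture on three-dimensional quantum codes.

Our codewords resemble the cofactor codewords that bound the minimum distance of
quasi-cyclic codes. We make our codewords sparse with the help of the
Frobenius map, and we reach arbitrary side lengths with Stepanov's method.
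\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{T}{ranslation-invariant} codes are the multidimensional relatives
of quasi-cyclic (QC) low-density parity-check codes. Such a code is obtained by
repeating a fixed set of local checks at every site of the torus $(\Z/L\Z)^D$,
and one polynomial parity-check matrix describes it for all side lengths $L$.
Cellular automaton codes, the toric code, and Haah's cubic code~\cite{Haah11}
are examples.

Locality restricts the parameters of a code, whether or not the code is
translation invariant. Bravyi, Poulin, and Terhal~\cite{BPT} proved that
\begin{equation}
  k\,d^{1/D}=O(n)
  \quad\text{and}\quad
  k\,d^{2/(D-1)}=O(n)
  \label{eq:bpt}
\end{equation}
for classical and for quantum codes, respectively. Codes of bounded distance
attain these bounds trivially. Among codes of growing distance, the repetition
code attains the first bound for $D=1$, and the toric code attains the second
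for $D=2$.

In higher dimensions, the first candidates were translation invariant. A
cellular automaton code already appears in~\cite{BPT}. Yoshida~\cite{Yoshida1}
gave classical fractal codes whose exponents approach the optimal ones as the
alphabet grows, and he suggested that related three-dimensional quantum codes
might saturate the quantum bound~\cite{Yoshida2}. The bounds were eventually
attained, but by codes without translation
invariance~\cite{Baspin,WB,LWillsH} (see also~\cite{Portnoy}). Lin, Wang, and
Hsieh~\cite[Sections~3.3 and~3.4]{LWH} then conjectured that translation
invariance can be retained if single polynomials are replaced by polynomial
matrices. Their conjectures ask for $k=\Theta(L)$ and $d=\Theta(L^2)$, both for
a classical code on the two-dimensional torus and for a three-dimensional
quantum code with suitable boundary conditions.

In this paper we prove that every translation-invariant code of growing
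distance misses~\eqref{eq:bpt} by a power of $n$, provided that $D\geq2$ in the
classical case and $D\geq3$ in the quantum case. The alphabet, the unit cell,
and the range of the checks are arbitrary but fixed. The result covers all side
lengths, so the bounds cannot be attained along a subsequence either. This
point matters because $k$ depends erratically on $L$, and the largest values of
$k$ typically occur at rare side lengths.

A related method is that of Smarandache and Vontobel~\cite{SV}, which
extends a construction of MacKay and Davey~\cite{MD}. They bound the minimum
distance of a QC code with vectors of cofactors of its polynomial parity-check
matrix. The size of these vectors does not depend on the lifting degree. When
the cofactors vanish, they unwrap the code, so that the matrix has entries in a
field, and descend to smaller minors. Our codewords resemble theirs, and a cofactor codeword
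of a transposed matrix provides one of our two proofs that our codewords are
nontrivial.

The closest earlier work on translation-invariant codes is that of
Haah~\cite{Haah13}. We use his description of logical operators by the functor
$\Tor$ and his analysis of the module of excitations. He showed that Frobenius
powers of a polynomial produce fractal operators, and such operators also
underlie~\cite{Yoshida1,Yoshida2}. These operators close up into codewords only
at special side lengths, and in general they need be neither sparse nor
nontrivial. To deal with arbitrary $L$ we use Stepanov's method~\cite{Stepanov},
in the form developed for multiplicative subgroups by Heath-Brown and
Konyagin~\cite{HBK} (see~\cite{CZ} for related bounds). The method normally
shows that a curve has few points whose coordinates are $L$-th roots of unity.
In small characteristic this conclusion can be false~\cite{Silverman}, because
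the auxiliary polynomial can vanish on the whole curve. Our main observation is
that, whenever this happens, the auxiliary polynomial yields a codeword of low
weight.

Section~\ref{sec:def} fixes the notation, and Section~\ref{sec:bounds} states
the main results. Section~\ref{sec:reduction} reduces the problem to a single
polynomial and constructs sparse multiples of its powers.
Section~\ref{sec:divisible} treats side lengths that are divisible by a large
power of the characteristic, and Section~\ref{sec:remaining} treats all others.
Section~\ref{sec:conclusions} lists what remains open. The longer proofs are
collected in the appendices.

\section{Definitions}
\label{sec:def}

\subsection{Rings and Modules}

Let $p$ be a prime and let $[m]\defeq\{0,\ldots,m-1\}$. We put
\begin{align*}
  R&\defeq\F_p[x_1^{\pm1},\ldots,x_D^{\pm1}],\\
  \fa_L&\defeq(x_1^L-1,\ldots,x_D^L-1),\qquad R_L\defeq R/\fa_L .
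\end{align*}
If $Q$ is a power of $p$, then $f^Q=f(x_1^Q,\ldots,x_D^Q)$ for all $f\in R$.
The set of $\ell$-th roots of unity in $\Fbar$ is denoted by $U_\ell$. The
symbol $\dim$ denotes dimension over $\F_p$, and Krull dimension is always
named as such. For standard commutative algebra we refer to~\cite{Eisenbud}.
Constants, including those in the $O$-notation, may depend on the parity-check
matrix, on $p$, and on $D$, but not on the side length.

\subsection{Weights and Degrees}

The weight $\wt(f)$ of an element of $R$ or $R_L$ is its number of monomials.
The weight of a vector is the sum of the weights of its entries. Weights are
submultiplicative and do not increase under the map $R\to R_L$. The degree
$\deg f$ of $f\in R$ is the largest absolute value of an exponent of a variable
in $f$.

A \emph{change of coordinates} is the automorphism of $R$ given by a matrix in
$\mathrm{GL}_D(\Z)$. It preserves weights and every ideal $\fa_L$, and it
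changes degrees by at most a constant factor.

\subsection{Classical Codes and Stabilizer Codes}

For $H\in R^{J\times I}$, let
\[
  \cC_L\defeq\{c\in R_L^I \mid Hc=0\}.
\]
We call the elements of $\cC_L$ codewords. The \emph{translation-invariant
classical code} defined by $H$ is the family of the codes $\cC_L$. Its
parameters are $n=IL^D$, $k=\dim\cC_L$, and the minimum Hamming distance $d$.

A \emph{translation-invariant stabilizer code} with $I/2$ qudits per site is
given by a matrix $S\in R^{I\times J}$ with $S^\dagger\Omega S=0$,
see~\cite{Haah13}. Here $\Omega$ is the standard symplectic matrix, and
$\dagger$ is transposition combined with $x_i\mapsto x_i^{-1}$. The
parity-check matrix is $H\defeq S^\dagger\Omega$. We have $n=IL^D/2$ and
$2k=\dim(\cC_L/SR_L^J)$, and $d$ is the smallest number of qudits on which an
element of $\cC_L\setminus SR_L^J$ acts.

Codes over any finite field are included, by expanding their symbols over the
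prime field. In order to treat both kinds of code together, we put
\[
  e\defeq\begin{cases}
    D-1&\text{for classical codes},\\
    D-2&\text{for stabilizer codes},
  \end{cases}
\]
and we assume throughout that $e\geq1$.

\subsection{Unwrapped Codes}

Unwrapping a code means regarding $H$ as a matrix over the domain $R$. We write
$\ker H$ for its kernel in $R^I$, and we put $M\defeq R^J/HR^I$.

\begin{definition}
A codeword is \emph{trivial} if it is the image of an element of $\ker H$. A
classical code is \emph{exact} if $\ker H=0$, and a stabilizer code is
\emph{exact} if $\ker H=SR^J$.
\end{definition}

The quotient of $\cC_L$ by the trivial codewords is $\Tor_1(M,R_L)$. Hence an
exact code has $k\leq\dim\Tor_1(M,R_L)$, and its distance is at most the weight
of any nontrivial codeword.

\section{Minimum Distance Upper Bounds}
\label{sec:bounds}

The main results are Theorem~\ref{th:main} and Corollary~\ref{cor:bpt}. Before
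stating them, we recall the codeword construction of~\cite{SV}, with the
descent to smaller minors built in.

\begin{lemma}
\label{lem:cofactor}
Let $W$ be a matrix of rank $r$ over a domain. Let $\mathcal R$ and
$\mathcal S_0$ index the rows and columns of a nonsingular $r\times r$
sub-matrix. For each column index $i_0\notin\mathcal S_0$, put
$\mathcal S\defeq\mathcal S_0\cup\{i_0\}$ and form the vector with entries
\[
  c_i\defeq\begin{cases}
    \pm\det W_{\mathcal R,\mathcal S\setminus i}&\text{if }i\in\mathcal S,\\
    0&\text{otherwise},
  \end{cases}
\]
where the signs alternate along $\mathcal S$. These \emph{cofactor vectors}
form a basis of the kernel of $W$ over the field of fractions.
\end{lemma}

\begin{IEEEproof}
The product of a row of $W$ with such a vector is, up to sign, a determinant of
order $r+1$ formed from rows of $W$. It is therefore zero. Outside
$\mathcal S_0$, the vector is nonzero exactly at $i_0$. So the vectors are
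independent, and their number is the dimension of the kernel.
\end{IEEEproof}

\begin{example}
\label{ex:square}
Let $H$ be square, with determinant $\Delta\neq0$, and let $\tau$ be a unit
vector. Lemma~\ref{lem:cofactor}, applied to $[H\;\tau]$, gives a vector $v$
with $Hv=\Delta\tau$. Then $yv$ is a codeword whenever $\Delta y\in\fa_L$, and
its weight is $O(\wt(y))$. If $\Delta(1,\ldots,1)=0$ and $L$ is a power of $p$,
we can take $y=\Delta^{L-1}$.

This choice has three defects. It can have full weight, as it does for $D=2$
and $\Delta=(1-x_1)(1-x_2)$. It can give the zero codeword, as it does for
$H=\operatorname{diag}(f,f)$. Finally, it is available only for special $L$.
\end{example}

All three defects can be overcome as soon as $k$ is close to its largest
possible order.

\begin{theorem}
\label{th:main}
Consider a translation-invariant classical code with $D\geq2$, or a
translation-invariant stabilizer code with $D\geq3$. There are constants
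$\delta>0$ and $d_0$ with the following property. For every $L$ with $k\geq1$
and $d>d_0$, we have $k=O(L^e)$, and
\begin{equation}
  k\leq L^{e-\delta}
  \qquad\text{or}\qquad
  d\leq L^{e+1-\delta}.
  \label{eq:main}
\end{equation}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:main}, which combines the results of
Sections~\ref{sec:reduction}--\ref{sec:remaining}.
\end{IEEEproof}

\begin{corollary}
\label{cor:bpt}
Under the assumptions of Theorem~\ref{th:main}, there is an $\varepsilon>0$
such that, for all $L$ with $k\geq1$ and $d>d_0$,
\begin{align*}
  k\,d^{1/D}&=O(n^{1-\varepsilon})&&\text{(classical codes)},\\
  k\,d^{2/(D-1)}&=O(n^{1-\varepsilon})&&\text{(stabilizer codes)}.
\end{align*}
\end{corollary}

\begin{IEEEproof}
We have $d=O(L^{e+1})$. For classical codes this follows from $d\leq n$. For
stabilizer codes with generators of bounded range it is the theorem of Bravyi
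and Terhal~\cite{BT}. Together with $k=O(L^e)$, this bounds each left-hand side
by $O(L^D)$. By~\eqref{eq:main}, one of the two factors is smaller by a power
of $L$.
\end{IEEEproof}

\begin{corollary}
No two-dimensional classical code and no three-dimensional stabilizer code that
is translation invariant has $k=\Omega(L)$ and $d=\Omega(L^2)$ on infinitely
many tori $(\Z/L\Z)^D$. In particular, the conjecture
in~\cite[Section~3.4]{LWH} is false, and the conjecture
in~\cite[Section~3.3]{LWH} is false for periodic boundary conditions.
\end{corollary}

\begin{IEEEproof}
This is the case $e=1$ of Theorem~\ref{th:main}.
\end{IEEEproof}

The repetition code and the toric code show that the assumption $e\geq1$ is
needed. The assumption $d>d_0$ is needed as well, since one can place a
separate small code at every site.

\section{Reduction to a Single Polynomial}
\label{sec:reduction}

In this and the next two sections the code is exact. We first find a substitute
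for the determinant $\Delta$ of Example~\ref{ex:square}.

\subsection{The Polynomial $\rho$}

\begin{lemma}
\label{lem:primes}
There is a finite set of prime ideals $\fp$ of $R$, each of which is the
annihilator of an element of $M$ and has $R/\fp$ of Krull dimension $e$, such
that
\[
  k=O\Big(L^{e-1}+\sum_{\fp}\dim R/(\fp+\fa_L)\Big)=O(L^e).
\]
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:primes}.
\end{IEEEproof}

The bound $k=O(L^e)$ is known; for stabilizer codes see~\cite{Haah13,Haah21}.
From now on we fix one of these primes $\fp$, and we put
\[
  N\defeq R/\fp,\qquad \gamma(L)\defeq\dim N/\fa_LN .
\]
Let $R''\subset R'\subseteq R$ be the Laurent polynomial rings in the first $e$
and the first $e+1$ variables, respectively.

\begin{lemma}
\label{lem:coord}
After a change of coordinates, the following statements hold.
\begin{enumerate}
\item[a)] $N$ is a finitely generated $R''$-module, and $\fp\cap R''=0$.
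\item[b)] $\fp\cap R'=(\rho)$ for an irreducible $\rho$ with non-negative
  exponents, and $R'/(\rho)$ is a free $R''$-module of finite rank.
\item[c)] $\dot\rho\defeq x_{e+1}\,\partial\rho/\partial x_{e+1}$ does not lie
  in $\fp$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
Given a nonzero $f\in R$, choose a primitive integer linear form that is
injective on the exponent vectors of $f$. Change coordinates so that this form
is the exponent of the last variable. The highest and the lowest coefficient of
$f$ in that variable are then units. So $R/(f)$ is free of finite rank over the
Laurent polynomial ring in the other variables.

If $D=e+2$, apply this step to a nonzero element of $\fp$. In either case $N$
is now finite over $R'$. Hence $\fp\cap R'$ has height one and is generated by
an irreducible $\rho$.

The exponent vectors of $\rho$ are not all congruent modulo $p$, since $\rho$
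would otherwise be a unit times a $p$-th power. We can therefore apply the step
to $\rho$, within $R'$, with a form that is in addition non-constant modulo $p$
on these vectors. This gives a) and b), where $\fp\cap R''=0$ follows by
comparing Krull dimensions. The support of $\dot\rho$ lies in that of $\rho$,
and $\dot\rho$ is not a scalar multiple of $\rho$. Hence
$\dot\rho\notin(\rho)$. Multiplying $\rho$ by a monomial makes its exponents
non-negative and preserves these properties.
\end{IEEEproof}

\subsection{Dimension Estimates and a Test for Triviality}

In the coordinates of Lemma~\ref{lem:coord}, we split the generators of $\fa_L$
into
\begin{gather*}
  \fb_L\defeq(x_1^L-1,\ldots,x_e^L-1),\qquad A_L\defeq x_{e+1}^L-1,\\
  B_L\defeq\begin{cases}x_{e+2}^L-1&\text{if }D=e+2,\\
                        0&\text{if }D=e+1.\end{cases}
\end{gather*}
The space $N_L\defeq N/\fb_LN$ is finite-dimensional. Let $Z_L$ be the kernel
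of $A_L$ on $N_L$.

\begin{lemma}
\label{lem:dim}
The following estimates hold.
\begin{enumerate}
\item[a)] For every $c\in R\setminus\fp$, the kernel and the cokernel of $c$ on
  $N_L$ have dimension $O((1+\deg c)L^{e-1})$, uniformly in $c$.
\item[b)] $\dim Z_L/B_LZ_L=\gamma(L)+O(L^{e-1})$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:dim}.
\end{IEEEproof}

\begin{lemma}
\label{lem:test}
Let $\mathcal O$ be $R$ or a localization of $R\otimes\Fbar$. Suppose that
$\fa_L\mathcal O=(\fb_L,a,B_L)$, and that $a,B_L$ is a regular sequence modulo
$\fb_L$ (if $D=e+1$, that $a$ is a non-zero-divisor modulo $\fb_L$). Let $Z$ be
the kernel of $a$ on $M\otimes\mathcal O/\fb_L\mathcal O$. If $c\in R^I$
represents a trivial codeword and $Hc\equiv aw\pmod{\fb_L}$, then the class of
$w$ lies in $B_LZ$.
\end{lemma}

\begin{IEEEproof}
We work modulo $\fb_L$. Write $c\equiv c_0+ac_1+B_Lc_2$ with $Hc_0=0$. Then
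$a(w-Hc_1)\equiv B_LHc_2$. If $D=e+1$, then $w\equiv Hc_1$, and the class of
$w$ is zero. Otherwise, regularity gives a vector $w'$ with
$w-Hc_1\equiv B_Lw'$ and $Hc_2\equiv aw'$. The second congruence says that the
class of $w'$ lies in $Z$.
\end{IEEEproof}

\subsection{Sparse Multiples}

Powers of a polynomial often have a fractal support~\cite{Willson}, but
Example~\ref{ex:square} shows that they can be dense. A suitable extra factor
always makes them sparse.

\begin{lemma}
\label{lem:sparse}
There are a power $q$ of $p$ and a constant $\eta\in(0,1)$ with the following
property. For every power $Q$ of $q$ there is a nonzero $G\in\F_p[x_1]$ with
$\deg G<Q$ and
\[
  \wt(G\rho^{Q-1})=O(Q^{e+1-\eta}).
\]
\end{lemma}

\begin{IEEEproof}
Let $b\defeq\deg\rho$, and choose a power $q>(b+2)^{2e+2}$ of $p$. If
$g\in\F_p[x_1]$ has degree less than $q$, then the exponent vectors of
$P\defeq g\rho^{q-1}$ lie in $[(b+1)q]^{e+1}$. Call such a vector $\alpha$
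forbidden if $\alpha+\beta\equiv0\pmod q$ for some $\beta\in[b+2]^{e+1}$. At
most $(b+2)^{2e+2}$ vectors are forbidden, whereas $g$ has $q$ coefficients.
So there is a $g\neq0$ for which $P$ has no forbidden exponent vector.

For $Q=q^j$, let $G\defeq g^{(Q-1)/(q-1)}$. Then
\[
  G\rho^{Q-1}=\prod_{i\in[j]}P\big(x_1^{q^i},\ldots,x_{e+1}^{q^i}\big).
\]
Every exponent vector of this product has the form $\sum_iq^i\alpha_i$, where
no $\alpha_i$ is forbidden. When this sum is written in base $q$, all carry
vectors lie in $[b+2]^{e+1}$. Hence none of its $j$ lowest digit vectors is
zero. The product therefore has at most $(b+2)^{e+1}(q^{e+1}-1)^j$ terms, and
we define $\eta$ by $q^{-\eta}=1-q^{-(e+1)}$.
\end{IEEEproof}

Since $e\geq1$, the polynomial $G$ lies in $R''$, and so $G\notin\fp$.

\section{Side Lengths Divisible by a Large Power of $p$}
\label{sec:divisible}

We begin with a quantum code for which everything can be written down.

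\begin{example}
\label{ex:cubic}
One of the two blocks of the parity-check matrix of the cubic
code~\cite{Haah11} is $[f\;g]$, where $p=2$ and
\[
  f=1+x_1+x_2+x_3,\qquad g=1+x_1x_2+(x_1+x_2)x_3 .
\]
The code is exact because $f$ and $g$ are coprime. The coefficients of $x_3$
form the row $[1\;\;x_1+x_2]$. Its cofactor vector $v=(x_1+x_2,1)^{\mathsf T}$
satisfies
\[
  [f\;g]\,v=\rho\defeq1+x_1+x_2+x_1^2+x_1x_2+x_2^2 .
\]
Over $\F_4=\F_2(\omega)$, the polynomial $\rho$ is divisible by
$h\defeq1+\omega x_1+\omega^2x_2$. For $L=2^j$ we have $h^L\in\fa_L$. So
$h^{L-1}v$ is a codeword over $\F_4$, of weight at most $3\cdot3^j$.

If this codeword were trivial, then $\rho h^{L-1}$ would lie in
$\fa_L\cdot(f,g)$. Substituting $x_3=1+x_1+x_2$ and cancelling $\rho$ would
give $h^{L-1}\in(x_1^L-1,x_2^L-1)$, which is impossible because $h^{L-1}$ is a
nonzero polynomial of degree less than $L$. Hence one of the two binary
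components of the codeword is nontrivial, and $d\leq3L^{\log_23}$.
\end{example}

In general no factor like $h$ is available. We use Lemma~\ref{lem:sparse} in
its place. To prove nontriviality, we use a cofactor vector of the transposed
parity-check matrix of a $Q^D$-fold enlarged unit cell. As in~\cite{SV}, the
point is that the size of this vector does not depend on $L$.

\begin{theorem}
\label{th:divisible}
There is a constant $C$ such that the following holds. If $Q\geq C$ is a power
of $q$ that divides $L$, and if $\gamma(L)>CQ^{2D}L^{e-1}$, then
\[
  d\leq CQ^{-\eta}L^{e+1}.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:divisible}.
\end{IEEEproof}

\section{The Remaining Side Lengths}
\label{sec:remaining}

Let $L=Q\ell$, where $Q$ is a power of $p$ and $p\nmid\ell$. Let $V_\ell$ be
the set of zeros of $\fp$ in $U_\ell^D$. The ring $R_L\otimes\Fbar$ is a
product of local rings, one for each point of $U_\ell^D$, each of dimension
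$Q^D$ over $\Fbar$. Hence
\begin{equation}
  \gamma(L)\leq Q^D|V_\ell| .
  \label{eq:points}
\end{equation}
If $Q$ is small, a large dimension therefore forces $V_\ell$ to be large. The
next lemma turns these points into a sparse solution of $\rho y\in\fa_\ell$.

\begin{lemma}
\label{lem:stepanov}
Fix $c\in R\setminus\fp$. There is a constant $C$ such that the following
holds. Let $p\nmid\ell$, and let $K\geq2$ be an integer with
\begin{equation}
  K^{e+1}\leq\sqrt\ell
  \qquad\text{and}\qquad
  |V_\ell|>C\ell^e/K .
  \label{eq:many}
\end{equation}
Then there are $y\in R'$ and $s\in V_\ell$ such that $\rho y\in\fa_\ell$,
$y(s)\dot\rho(s)c(s)\neq0$, and
\[
  \wt(y)\leq K^C\ell^{e+1-\eta/2}.
\]
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:stepanov}.
\end{IEEEproof}

The polynomial $y$ plays the role that $\Delta^{L-1}$ had in
Example~\ref{ex:square}. The condition at $s$ lets us prove nontriviality
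locally at that point.

\begin{theorem}
\label{th:remaining}
There is a constant $C$ such that the following holds. If $L=Q\ell$ is as
above, and if an integer $K\geq2$ satisfies~\eqref{eq:many}, then
\[
  d\leq K^C\ell^{-\eta/2}L^{e+1}.
\]
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:remaining}.
\end{IEEEproof}

\section{Conclusions}
\label{sec:conclusions}

On the tori $(\Z/L\Z)^D$, translation invariance costs a power of the block
length in the BPT bounds, except in the dimensions of the repetition code and
the toric code. By enlarging the unit cell, the same holds on the tori
$\Z^D/L\Lambda$ for any fixed full-rank lattice $\Lambda\subseteq\Z^D$.

The exponent that we obtain is small and depends on the code. In view
of~\cite{Yoshida1}, some dependence on the code is to be expected. We have not
treated tori whose shape varies with their size, nor codes with boundaries. In
particular, we do not decide the quantum conjecture of~\cite{LWH} for open
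boundary conditions. Our results also leave open whether a three-dimensional
translation-invariant stabilizer code with small $k$ can have $d=\Theta(L^2)$.

\appendices

\section{Proof of Theorem~\ref{th:main}}
\label{app:main}

Because $d\leq n$, choosing $d_0$ large forces $L$ to be as large as we wish.

We first reduce to exact codes. Let the columns of $S'$ generate $\ker H$, and
let $d_0$ exceed their weights. For a classical code, a nonzero column of $S'$
would give a nonzero codeword of weight less than $d_0$ for all large $L$. So
the code is exact if $d>d_0$ ever occurs.

For a stabilizer code, $d>d_0$ implies that the columns of $S'$ lie in
$SR_L^J$. Then $S$ and $S'$ define the same code for this $L$, and
$S'^\dagger\Omega S'$ vanishes over $R_L$. This is a fixed matrix and $L$ is
large, so it vanishes over $R$. The columns of $S$ lie in the column span of
$S'$, and therefore $\ker(S'^\dagger\Omega)\subseteq\ker H$. Hence $S'$ defines
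an exact code, and we may replace $S$ by $S'$.

Lemma~\ref{lem:primes} now gives $k=O(L^e)$. Let $\theta>0$ be small, let
$\eta$ be the least of the constants of Lemma~\ref{lem:sparse} over the
finitely many primes, and put $\delta\defeq\eta\theta/2$. (If there are no such
primes, then $k=O(L^{e-1})$ and we are done.) Suppose that $k>L^{e-\delta}$. By
Lemma~\ref{lem:primes}, one of the primes has
$\gamma(L)=\Omega(L^{e-\theta})$. We distinguish two cases.

\begin{itemize}
\item Suppose that some power of $p$ that divides $L$ is at least $L^\theta$.
  The largest power $Q$ of $q$ with $Q\leq L^\theta$ then divides $L$. If
  $(2D+1)\theta<1$ and $L$ is large, Theorem~\ref{th:divisible} applies and
  gives $d=O(L^{e+1-\eta\theta})$.

\item Otherwise, $L=Q\ell$ with $p\nmid\ell$ and a power $Q<L^\theta$ of $p$.
  By~\eqref{eq:points}, $|V_\ell|=\Omega(L^{e-(D+1)\theta})$. Let
  $K\defeq\lceil L^{(D+2)\theta}\rceil$. If $\theta$ is small enough and $L$ is
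  large, then $\ell\geq\sqrt L$, the conditions~\eqref{eq:many} hold, and
  $K^C\leq L^{\eta/8}$. Theorem~\ref{th:remaining} gives
  $d\leq L^{e+1-\eta/8}$.
\end{itemize}
In both cases $d\leq L^{e+1-\delta}$ for large $L$.

\section{Proof of Lemma~\ref{lem:primes}}
\label{app:primes}

We use Lemmas~\ref{lem:coord} and~\ref{lem:dim}. Their proofs apply to every
prime with $R/\fp$ of Krull dimension $e$ and do not depend on the present
lemma. The generators of $\fa_L$ form a regular sequence, so $\Tor(X,R_L)$ is
their Koszul homology on $X$. We need two estimates for a fixed finitely
generated $R$-module $X$ and an integer $u\geq0$.

\emph{(i) If $X$ has Krull dimension at most $u$, then
$\dim\Tor_i(X,R_L)=O(L^u)$ for all $i$.}

By taking a prime filtration, we may assume that $X$ is the quotient of $R$ by
a prime. Iterating the first step in the proof of Lemma~\ref{lem:coord}, we may
also assume that $X$ is finite over the Laurent polynomial ring in the first
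$u$ variables. A fixed free resolution over that ring shows that the Koszul
homology of $x_1^L-1,\ldots,x_u^L-1$ on $X$ has dimension $O(L^u)$. Each
further generator at most doubles the total dimension.

\emph{(ii) If $X$ is locally free outside a closed set of Krull dimension at
most $u$, then $\dim\Tor_1(X,R_L)=O(L^u)$.}

Let $F$ be a finite projective resolution of $X$. Since $R_L$ is isomorphic to
its own $\F_p$-dual, the dual of $F\otimes R_L$ is $\Hom(F,R)\otimes R_L$. By
the universal coefficient spectral sequence, the first cohomology of this
complex has dimension at most
\[
  \sum_{j\geq1}\dim\Tor_{j-1}\big(\Ext^j(X,R),R_L\big).
\]
For $j\geq1$, the module $\Ext^j(X,R)$ vanishes wherever $X$ is locally free.
So (i) applies to each term.

Let $T$ be the torsion submodule of $M$. We claim that $T$ has Krull dimension
at most $e$, and that $M/T$ is locally free outside a closed set of Krull
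dimension at most $e-1$. For classical codes this holds because torsion-free
modules are free at primes of height one.

For an exact stabilizer code, applying $\dagger$ to the complex formed by $S$
and $H$ gives the same complex up to $\Omega$. Hence $\Ext^1(M,R)=0$. At a
prime of height one, $M$ is the sum of $T$ and a free module, so $T$ vanishes
there. Moreover, $\Hom(T,R)=0$ implies $\Ext^1(M/T,R)=0$. At a prime of height
at most two, the torsion-free module $M/T$ has projective dimension at most
one, and so it is free. This proves the claim.

Take a prime filtration of $T$. The primes in it that have Krull dimension $e$
are minimal in the support of $T$, so they are annihilators of elements of $M$.
By (i), (ii), and the long exact sequence of $\Tor$,
\[
  k=O\Big(L^{e-1}+\sum_{\fp}\dim\Tor_1(R/\fp,R_L)\Big),
\]
where the sum runs over these primes.

Fix one of them, and let $D=e+2$. Splitting the Koszul complex into the part
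for $\fb_L$ and the part for $A_L,B_L$, we see that $\dim\Tor_1(N,R_L)$ is at
most
\[
  \dim\Tor_1^{R''}(N,R''/\fb_L)+\dim H_1(A_L,B_L;N_L).
\]
The first term is $O(L^{e-1})$ by (ii), applied over $R''$. The Koszul complex
on $N_L$ has Euler characteristic zero, so the second term equals
$\gamma(L)+\dim\ker(B_L|_{Z_L})$. By Lemma~\ref{lem:dim}b), this is
$2\gamma(L)+O(L^{e-1})$. If $D=e+1$, the second term is replaced by
$\dim Z_L=\gamma(L)$. Finally, $\gamma(L)=O(L^e)$ by (i).

\section{Proof of Lemma~\ref{lem:dim}}
\label{app:dim}

The field of fractions of $N$ is a finite extension of that of $R''$. Choose a
basis $n_1,\ldots,n_u\in N$ of this extension and a nonzero $R''$-linear map
$\lambda:N\to R''$. The form $\lambda(nn')$ is non-degenerate over the fields
of fractions. Clearing the denominators of a dual basis, we obtain
$n_i'\in N$ and a nonzero $c_0\in R''$ with
\begin{equation}
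  c_0n=\sum_i\lambda(nn_i')\,n_i\qquad\text{for all }n\in N.
  \label{eq:dual}
\end{equation}

a) By~\eqref{eq:dual}, the matrix of multiplication by $c_0c$ in this basis has
entries in $R''$. These entries have degree $O(1+\deg c)$. Indeed, the matrix
is $c_0$ times a linear combination of products of at most $D\deg c$ of the
fixed matrices of the $x_j^{\pm1}$, and each factor adds a bounded amount to
the pole orders along $x_i=0$ and $x_i=\infty$, for $i\leq e$.

The determinant $c'\in R''$ of the matrix is thus nonzero and has degree
$O(1+\deg c)$. It lies in $cN$ by the Cayley--Hamilton theorem. So $N_L/cN_L$
is generated by a bounded number of elements over $R''/(\fb_L,c')$.

Multiply $c'$ by a monomial so that it becomes an ordinary polynomial, still of
degree $O(1+\deg c)$. The ring $R''/(\fb_L,c')$ is spanned by the monomials
with exponents in $[L]^e$ that are not divisible by the lexicographically
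leading monomial of $c'$. There are $O((1+\deg c)L^{e-1})$ of these. The kernel
of $c$ on $N_L$ has the same dimension as the cokernel.

b) For $n,n'\in N_L$, let $\langle n,n'\rangle$ be the constant coefficient of
$\lambda(nn')\in R''/\fb_L$. Let $Y$ be the radical of this symmetric form. If
$n\in Y$, then $\lambda(nn')=0$ for all $n'$, as we see by multiplying $n'$ by
monomials. So $c_0n=0$ by~\eqref{eq:dual}, and part a) gives
$\dim Y=O(L^{e-1})$.

The subspace $A_LN_L+B_LN_L$ has codimension $\gamma(L)$. Its orthogonal
complement therefore has dimension between $\gamma(L)$ and $\gamma(L)+\dim Y$.
This complement consists of the $n$ with $A_Ln\in Y$ and $B_Ln\in Y$, so it
contains $\ker(B_L|_{Z_L})$ with codimension at most $2\dim Y$. The claim
follows because $\dim\ker(B_L|_{Z_L})=\dim Z_L/B_LZ_L$.

\section{Proof of Theorem~\ref{th:divisible}}
\label{app:divisible}

Write $L=Q\ell$; in this appendix $\ell$ may be divisible by $p$. Since
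$x_i^L-1=(x_i^\ell-1)^Q$, the module $N/\fa_LN$ has a filtration whose $Q^D$
factors are quotients of $N/\fa_\ell N$. Hence
\begin{equation}
  \gamma(L)\leq Q^D\gamma(\ell).
  \label{eq:gamma}
\end{equation}

\emph{The codewords.}
Choose $\tau\in R^J$ whose class in $M$ has annihilator $\fp$, and choose
$v\in R^I$ with $Hv=\rho\tau$. Let $G$ be as in Lemma~\ref{lem:sparse}. Call
$b\in R'$ admissible if $A_\ell b\equiv\rho y\pmod{\fb_\ell}$ for some
$y\in R'$. For such $b$ and $y$, put
\[
  c\defeq y^Q\,G\rho^{Q-1}\,v .
\]
Then
\begin{equation}
  Hc=(\rho y)^QG\tau\equiv A_L\,b^QG\tau\pmod{\fb_L},
  \label{eq:syndrome}
\end{equation}
so $c$ represents a codeword. The image of $y^Q$ in $R_L$ has at most
$\ell^{e+1}$ terms, and so this codeword has weight $O(Q^{-\eta}L^{e+1})$. We
assume that all these codewords are trivial, and we show that
$\gamma(L)=O(Q^{2D}L^{e-1})$.

\emph{A cofactor vector of the transposed matrix.}
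Every $w\in R^J$ can be written uniquely as
$\sum_{\alpha\in[Q]^D}w_\alpha^Qx^\alpha$, where the power is taken entry by
entry. Let $\tilde w\defeq(w_\alpha)_\alpha\in R^{JQ^D}$. Under this
identification, $HR^I$ is the column span of a matrix $\tilde H$ of size
$JQ^D\times IQ^D$. The entries of $\tilde H$ and of $\widetilde{G\tau}$ have
degree $O(1)$.

Over the field of fractions of $N$, the vector $\widetilde{G\tau}$ is not in
the column span of $\tilde H$. Otherwise we would have
$f^QG\tau\in HR^I+\fp^QR^J$ for some $f\notin\fp$. As $G\notin\fp$, the class
of $\tau$ would then lie in $\fp^QM_\fp$. This class is nonzero in $M_\fp$, so
Krull's intersection theorem excludes this for large $Q$.

By Lemma~\ref{lem:cofactor}, some cofactor vector of $\tilde H^{\mathsf T}$
over $N$ is therefore not orthogonal to $\widetilde{G\tau}$. Pairing with this
vector defines an additive map $\psi:M\to N$ with
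\[
  \psi(f^Qw)=f\,\psi(w)\qquad(f\in R,\ w\in M).
\]
The element $\psi(G\tau)$ is represented by some $c_1\in R\setminus\fp$ of
degree $O(Q^D)$, because the cofactors have order at most $JQ^D$.

\emph{The dimension count.}
The map $\psi$ sends $\fb_LM$ into $\fb_\ell N$, and it turns $A_L,B_L$ into
$A_\ell,B_\ell$. Applying Lemma~\ref{lem:test}, with $a=A_L$,
to~\eqref{eq:syndrome}, and then applying $\psi$, we obtain
\begin{equation}
  bc_1\in B_\ell Z_\ell\qquad\text{for every admissible }b.
  \label{eq:admissible}
\end{equation}

The module $N$ is finitely generated and torsion-free over the domain
$R'/(\rho)$. Hence there are a fixed $c_2\in R'\setminus(\rho)$, elements
$n_i\in N$, and $R'$-linear maps $\varphi_i:N\to R'/(\rho)$ with
$c_2n=\sum_i\varphi_i(n)n_i$ for all $n\in N$. If $n$ represents an element of
$Z_\ell$, then each $\varphi_i(n)$ is represented by an admissible element.
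So~\eqref{eq:admissible} gives $c_1c_2Z_\ell\subseteq B_\ell Z_\ell$, and
\[
  \dim Z_\ell/B_\ell Z_\ell\leq\dim\ker(c_1c_2|_{Z_\ell})=O(Q^D\ell^{e-1})
\]
by Lemma~\ref{lem:dim}a). Lemma~\ref{lem:dim}b) and~\eqref{eq:gamma} complete
the proof.

\section{Proof of Lemma~\ref{lem:stepanov}}
\label{app:stepanov}

By Lemma~\ref{lem:dim}a), an element $f\in R\setminus\fp$ vanishes at no more
than
\begin{equation}
  O\big((1+\deg f)\,\ell^{e-1}\big)
  \label{eq:zeros}
\end{equation}
points of $V_\ell$.

\emph{A local parametrization.}
Let $t=(t_1,\ldots,t_e)$ and $\xi$ be indeterminates, and put
\[
  X_i\defeq x_i(1+\dot\rho^2t_i)\ \ (i\leq e),\qquad
  X_{e+1}\defeq x_{e+1}(1+\dot\rho\,\xi).
\]
Over $R'/(\rho)$ we have
\[
  \rho(X)=\dot\rho^2\Big(\xi+\sum_{i\leq e}\rho_it_i+E(t,\xi)\Big),
\]
where the $\rho_i$ are fixed and $E$ is a fixed polynomial whose terms have
total degree at least two in $(t,\xi)$. So $\rho(X)=0$ has a solution
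$\xi=\xi(t)$ in power series over $R'/(\rho)$, without constant term.

Let $b$ bound the degrees of the $\rho_i$ and of the coefficients of $E$. The
coefficients of order $j$ of $\xi(t)$ then have representatives of degree at
most $b(2j-1)$. This follows by induction, since a term of $E$ with $u\geq2$
factors contributes degree at most $b+b(2j-u)$. Consequently, in any product of
powers of the series $X_i/x_i$, the coefficients of order $j$ have degree
$O(j)$, uniformly in the exponents.

\emph{The auxiliary polynomial.}
Let $m\defeq K^{e+1}$ and $\nu\defeq C_1K^e$, where $C_1$ is a large integer
constant. We look for
\[
  \Psi\defeq\sum_{\alpha\in[\nu]^{e+1}}\mu_\alpha\,(x^\ell-1)^\alpha,
\]
where $(x^\ell-1)^\alpha\defeq\prod_{i\leq e+1}(x_i^\ell-1)^{\alpha_i}$ and
where each $\mu_\alpha\in R''$ has exponents in $[m]^e$. We require the series
\begin{equation}
  \sum_\alpha\mu_\alpha(X_1,\ldots,X_e)
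  \prod_{i\leq e+1}\big((X_i/x_i)^\ell-1\big)^{\alpha_i}
  \label{eq:series}
\end{equation}
to have no terms of order less than $m$ in $t$.

This concerns $O(m^e)$ coefficients. Each is an element of $R'/(\rho)$ of
degree $O(m)$. Its coordinates in an $R''$-basis also have degree $O(m)$, so it
lies in a fixed space of dimension $O(m^e)$. We thus have $O(m^{2e})$ linear
equations over $\F_p$ in $m^e\nu^{e+1}=C_1^{e+1}m^{2e}$ unknowns. For large
$C_1$ there is a solution in which not all $\mu_\alpha$ are zero.

\emph{The polynomial $\rho$ divides $\Psi$.}
Suppose that it does not. Let $\Gamma\in R''$ be the determinant of
multiplication by $\Psi$ on $R'/(\rho)$. Then $\Gamma\neq0$, and
$\deg\Gamma=O(\nu\ell)$ as in Appendix~\ref{app:dim}.

Let $s\in V_\ell$ with $\dot\rho(s)\neq0$. When we put $x=s$, the $t_i$ become
local coordinates at $(s_1,\ldots,s_e)$, and $X_{e+1}$ becomes a simple root of
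$\rho$ over $\Fbar[[t]]$. This root splits off a factor $\Fbar[[t]]$ from
$R'/(\rho)\otimes_{R''}\Fbar[[t]]$. Hence $\Gamma(X_1,\ldots,X_e)$ is divisible
by $\Psi(X)$. Since $s_i^\ell=1$, the series $\Psi(X)$ is the specialization
of~\eqref{eq:series}. So $\Gamma$ has multiplicity at least $m$ at
$(s_1,\ldots,s_e)$.

By the Schwartz--Zippel lemma with multiplicities~\cite{DKSS}, the
multiplicities of a nonzero polynomial at the points of $U_\ell^e$ sum to at
most $\ell^{e-1}$ times its total degree. The projection
$V_\ell\to U_\ell^e$ has fibers of bounded size, by Lemma~\ref{lem:coord}a).
Using~\eqref{eq:zeros} for $\dot\rho$, we get
\[
  |V_\ell|=O(\nu\ell^e/m+\ell^{e-1})=O(\ell^e/K).
\]
For large $C$ this contradicts~\eqref{eq:many}.

\emph{A sparse quotient.}
Let $r$ be the least value of $|\alpha|\defeq\sum_i\alpha_i$ with
$\mu_\alpha\neq0$, and let $\mu$ be one of the corresponding coefficients. Let
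$Q_1$ be the largest power of $q$ with $Q_1\leq\sqrt\ell$, and let $G$ be given
by Lemma~\ref{lem:sparse} for $Q_1$. Put
\[
  h\defeq G\,\dot\rho^{\,r}\,\Psi/\rho\in R'.
\]
Then $\deg h=O(\nu\ell)$ and
\[
  h\cdot\rho^{Q_1}=(G\rho^{Q_1-1})\cdot\dot\rho^{\,r}\Psi .
\]
Since $r\leq(e+1)\nu$ and $\wt(\Psi)\leq m^e\nu^{e+1}$, the right-hand side has
at most $K^{O(1)}Q_1^{e+1-\eta}$ terms. Multiplication by $\rho^{Q_1}$ is
injective, and it preserves the residue class of an exponent vector modulo
$Q_1$. So the exponent vectors of $h$ lie in at most $K^{O(1)}Q_1^{e+1-\eta}$
residue classes. Each class contains $O((\nu\ell/Q_1)^{e+1})$ of them. Hence
\begin{equation}
  \wt(h)\leq K^{O(1)}\ell^{e+1-\eta/2}.
  \label{eq:wth}
\end{equation}

\emph{Wrapping the quotient onto the torus.}
The element $c\dot\rho G\mu$ is not in $\fp$ and has degree $O(\sqrt\ell)$.
By~\eqref{eq:zeros} and~\eqref{eq:many}, it is nonzero at some $s\in V_\ell$,
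provided that $C$ is large.

The $x_i^\ell-1$ are local coordinates at every point $z\in U_\ell^{e+1}$. So
$\Psi$ vanishes to order at least $r$ at every such point, and to order exactly
$r$ at the projection of $s$. In particular $r\geq1$, because $\rho(s)=0$. For
the order of $h$ at $z$ there are three cases.
\begin{itemize}
\item If $\rho(z)\neq0$, the order is at least $r$.
\item If $\rho(z)=\dot\rho(z)=0$, the order is at least $r$, because of the
  factor $\dot\rho^{\,r}$.
\item If $\rho(z)=0$ and $\dot\rho(z)\neq0$, the order is at least $r-1$. It
  equals $r-1$ at the projection of $s$.
\end{itemize}

Multiply $h$ by a monomial to make its exponents non-negative, and expand it as
\[
  h=\sum_\alpha h_\alpha\,(x^\ell-1)^\alpha,
\]
where each $h_\alpha$ has exponents in $[\ell]^{e+1}$. A monomial of $h$
contributes to at most one position of $h_\alpha$, so
$\wt(h_\alpha)\leq\wt(h)$.

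A polynomial with exponents in $[\ell]^{e+1}$ that vanishes on $U_\ell^{e+1}$
is zero. By induction on $|\alpha|$, the above orders therefore give
$h_\alpha=0$ for $|\alpha|<r-1$. The part of order $r-1$ of $h$ at $z$ is then
$\sum_{|\alpha|=r-1}h_\alpha(z)(x^\ell-1)^\alpha$. So all $h_\alpha$ with
$|\alpha|=r-1$ vanish at the points $z$ with $\rho(z)\neq0$, and one of them is
nonzero at $s$. Let $y$ be that one. Then $\rho y$ vanishes on $U_\ell^{e+1}$,
which means that $\rho y\in\fa_\ell$. The bound on $\wt(y)$ follows
from~\eqref{eq:wth}.

\section{Proof of Theorem~\ref{th:remaining}}
\label{app:remaining}

For $a\in R$, let $M[a]$ be the kernel of $a$ on $M$. The increasing chain of
the modules $M[\rho^i]$ becomes constant at some $i_0$. For each $i\leq i_0$,
fix finitely many $\tau\in R^J$ whose classes generate $M[\rho^i]$, and for
each of them fix $v\in R^I$ with $Hv=\rho^i\tau$.

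By generic freeness~\cite[Theorem~14.4]{Eisenbud}, a finitely generated module
over a finitely generated $R''$-algebra becomes free over $R''$ after one
nonzero element of $R''$ is inverted. We apply this to $M$ and to
$\bigoplus_i\rho^iM/\rho^{i+1}M$, and we let $c\in R''\setminus\{0\}$ work for
both. Put $a\defeq\rho^Q$. After inverting $c$, the modules $M$ and $M/aM$ are
flat over $R''$, and hence so is $aM$. Therefore, after inverting $c$,
\begin{equation}
  \ker\big(a|_{M/\fb_LM}\big)=M[a]/\fb_LM[a].
  \label{eq:flat}
\end{equation}
The element $c$ does not depend on $L$, and $c\notin\fp$.

Let $y$ and $s$ be given by Lemma~\ref{lem:stepanov} for this $c$. Put
$i\defeq\min(Q,i_0)$, so that $M[a]=M[\rho^i]$. For each of the pairs
$(\tau,v)$ fixed for this $i$,
\begin{equation}
  H\big(y^Q\rho^{Q-i}v\big)=a\,y^Q\tau=(\rho y)^Q\tau\in\fa_LR^J .
  \label{eq:words}
\end{equation}
So $y^Q\rho^{Q-i}v$ represents a codeword. Since $\wt(y^Q)=\wt(y)$, its weight
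is $O(Q^{e+1}\wt(y))$, which is within the claimed bound. It remains to show
that one of these codewords is nontrivial.

Let $\mathcal O$ be the local ring of $R\otimes\Fbar$ at $s$. Because
$\rho(s)=0$ and $\dot\rho(s)\neq0$, the elements $\rho$ and $x_j^\ell-1$,
$j\neq e+1$, form a regular system of parameters. They generate the maximal
ideal $\fa_\ell\mathcal O$. Their $Q$-th powers thus form a regular sequence,
in any order, that generates $\fa_L\mathcal O$. So Lemma~\ref{lem:test} applies
with this $a$.

By~\eqref{eq:flat}, the module $Z$ of that lemma is
$M[a]\otimes\mathcal O/\fb_L\mathcal O$. It is generated by the classes of the
vectors $\tau$. It is nonzero by Nakayama's lemma, because $M[a]$ contains a
copy of $R/\fp$ and $s$ is a zero of $\fp$.

If all codewords in~\eqref{eq:words} were trivial, then Lemma~\ref{lem:test}
would give $y^Q\tau\in B_LZ$ for every $\tau$. Since $y$ is a unit of
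$\mathcal O$, we would have $Z=B_LZ$. But $B_L(s)=0$, so this would force
$Z=0$, a contradiction.

\end{document}
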